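# One Coin Flip Is Optimal for Online Knapsack with Removal

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online knapsack with removal, items with arbitrary sizes and values arrive one at a time, and packed items may later be discarded. No deterministic algorithm is competitive. Since 2013, the optimal randomized competitive ratio has been known only to lie between 1 + 1/e ≈ 1.368 and 2. We prove that it is exactly 2. The lower bound holds even if the algorithm knows the whole input in advance, except for the point at which it stops. The construction extends to small items and to paid removal. We also answer questions of Böckenhauer, Komm, Skodinis, Stocker and Whittington on combining paid removal with paid reservation.

## 1. Introduction

An online algorithm has a knapsack of capacity 1. Items arrive one at a time, each with a size s ∈ (0,1] and a value v > 0. The algorithm packs or rejects each item on arrival, and it may remove packed items at any time. Rejected and removed items are lost. Its *gain* is the value of its final packing.

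A randomized algorithm is *ρ-competitive* if OPT(I) ≤ ρ·E[gain(I)] for every input I fixed in advance. The *ratio* of a problem is the infimum of the achievable ρ.

Iwama and Taketomi [11] introduced removal for the *proportional* case v = s. For general values, Iwama and Zhang [12] showed that no deterministic algorithm is competitive. The basic question is therefore what randomization can achieve.

Han, Kawase and Makino [10] gave a 2-competitive algorithm that uses one random bit, and proved a lower bound of 1 + 1/e; see also [7]. These are still the bounds listed as best known in 2026 [9, Table 1]. We close the gap.

**Theorem 1.** *The randomized ratio of online knapsack with removal is exactly 2. For every n, every randomized algorithm has ratio greater than 2 − 4/(n+1) on some prefix of one fixed sequence of 2n items.*

### Small items

The deterministic greedy algorithm loses at most v_max, the largest item value. Randomization cannot improve this guarantee, however small the items are.

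**Theorem 2.** *Let k ≥ 2 be an integer, and let all sizes be at most 1/k. The randomized ratio lies between 1 + 1/k and 1 + 1/(k−1). For no ε > 0 can a randomized algorithm guarantee E[gain] ≥ OPT − (1−ε)v_max.*

### Paid removal

In the *knapsack buyback problem* of Babaioff, Hartline and Kleinberg [2], removing an item of value v costs βv, which is subtracted from the gain. They gave a randomized algorithm with ratio 3(1 + 2β + 2√(β(1+β))).

Let c(β) be the solution c ≥ 1 of

$$e^{c-1}=(1+\beta)\,c. \tag{1}$$

Ashwinkumar and Kleinberg [1] proved that c(β) is the exact randomized ratio when only one item can be held, and also for matroid constraints. We have c(β) = 1 + √(2β) + O(β) as β → 0, and c(β) ~ ln β as β → ∞.

**Theorem 3.** *For β > 0, the randomized ratio of knapsack buyback is at least c(β) + 1 and at most 3c(β). As β → 0, it is 2 + Θ(√β).*

### Removal and reservation

Böckenhauer, Komm, Skodinis, Stocker and Whittington [5] also allow an arriving item to be *reserved*. A reserved item takes no space and may be packed later. The end of the input is announced, after which the algorithm may still remove items and pack reserved ones.

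With *value-proportional* costs, reservation costs αv and removal costs βv. With *size-proportional* costs, they cost αs and βs.

The paper [5] determines the deterministic ratio when v = s. For general values and reservation alone, Burjons and Gehnen [6] proved two results about deterministic algorithms. With size-proportional costs, the ratio is 2 if an additive constant is allowed. With value-proportional costs, the ratio is finite for α < 1/2 and diverges as α → 1/2.

The conclusion of [5] asks three questions:

1. Can randomization beat the deterministic optimum in the proportional case?
2. Can paid removal push the general problem below ratio 2?
3. Can paid removal extend the range of α in which the general problem is competitive?

We answer all three for all positive costs.

**Theorem 4.** *For all α, β > 0, the randomized ratio of the proportional problem is exactly 2. For general values, no randomized algorithm has ratio below 2 in either cost model, even with an additive constant.*

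By the deterministic formula in [5], it follows that for α, β > 0 randomization helps exactly when α > 1/4, β > 1/2 and α + β > 1.

**Theorem 5.** *For general values and value-proportional costs α, β ≥ 0, a competitive deterministic algorithm exists if and only if*

$$\alpha<\max\Big\{\frac12,\ \frac1{1+\beta}\Big\}.$$

So paid removal extends the competitive range exactly when β < 1. For 1/2 ≤ α < 1/(1+β), neither mechanism alone gives a finite deterministic ratio, but the two together do.

### Conventions

We use Yao's averaging argument [13]. Let I₁, …, Iₙ be inputs with weights wₘ ≥ 0, and suppose that every deterministic algorithm satisfies Σ wₘ gain(Iₘ) ≤ A, where A > 0. Then every randomized algorithm satisfies this in expectation, so its ratio is at least (Σ wₘ OPT(Iₘ))/A.

The lower bounds on ratios in Theorems 1, 2, 3 and 5 also hold when an additive constant is allowed, since all values can be scaled up.

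The *density* of an item is v/s. We write s(X) and v(X) for the total size and value of a set X.

## 2. Proof of Theorem 1

### The upper bound

We recall the argument of [10], since we use it again later.

The algorithm GREEDY orders all items seen so far by decreasing density, breaking ties in favor of earlier items. It holds the longest prefix P of this order that fits. An item outside the prefix never re-enters it, so this is a valid online algorithm. The algorithm MAX holds a most valuable item seen so far.

If all items fit together, GREEDY is optimal. Otherwise, let z be the first item after P. The fractional optimum gives

$$\mathrm{OPT}\le v(P)+(1-s(P))\frac{v(z)}{s(z)}\le v(P)+v(z). \tag{2}$$

Thus GREEDY and MAX together gain at least OPT. Choosing between them with a fair coin is 2-competitive.

### The lower bound

The input proceeds in rounds. Each round offers a large item that fits with all *earlier* small items, and then a small item that fits with *none* of the large items so far.

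The offline optimum gives up only the last small item. An online algorithm does not know which round is last, so it faces the conflict in every round. We choose the values so that both ways of resolving each conflict have the same expected payoff.

**Sizes.** Scale the capacity to C = 2ⁿ. In round i = 1, …, n, two items arrive in the following order.

| item | size | value |
|---|---|---|
| large item bᵢ | C − 2^(i−1) + 1 | 1 |
| small item aᵢ | 2^(i−1) | hᵢ = 2/(n+2−i) |

These sizes have three properties.

- **(A)** No two large items fit together, since each has size greater than C/2.
- **(B)** If j ≤ i, then bⱼ and aᵢ do not fit together, since their total size is at least C + 1.
- **(C)** The items bᵢ, a₁, …, aᵢ₋₁ fit together, since their total size is exactly C.

**Weights.** Let Iₘ consist of the first m rounds. Put

$$w_m=\frac{2(n+1-m)}{n(n+1)},\qquad T_i=\sum_{m=i}^{n}w_m=\frac{(n+1-i)(n+2-i)}{n(n+1)}.$$

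The weights sum to T₁ = 1, and

$$h_iT_i=w_i\qquad\text{for all } i. \tag{3}$$

In other words, hᵢ is the probability that round i is the last round, given that it is reached.

**The algorithm's gain.** Fix a deterministic algorithm. Let xᵢ = 1 if it holds aᵢ at the end of round i, and let xᵢ = 0 otherwise. Since the algorithm is online, xᵢ is the same on every input Iₘ with m ≥ i.

By (A) and (B), the algorithm holds at most 1 − xₘ large items at the end of round m. It can hold aᵢ at that time only if xᵢ = 1. Hence

$$\mathrm{gain}(I_m)\le 1-x_m+\sum_{i\le m}h_ix_i .$$

Taking the weighted sum and using (3),

$$\sum_m w_m\,\mathrm{gain}(I_m)\le 1-\sum_m w_mx_m+\sum_i h_iT_ix_i=1. \tag{4}$$

**The optimum.** By (C),

$$\mathrm{OPT}(I_m)\ge 1+\sum_{i\le m}h_i-h_m .$$

By (3), Σₘ wₘ Σ_{i≤m} hᵢ = Σᵢ hᵢTᵢ = 1. Also,

$$w_mh_m=\frac{4}{n(n+1)}\cdot\frac{n+1-m}{n+2-m}<\frac4{n(n+1)}.$$

Therefore

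$$\sum_m w_m\,\mathrm{OPT}(I_m)\ge 2-\sum_m w_mh_m>2-\frac4{n+1}. \tag{5}$$

Inequalities (4) and (5) prove the theorem. ∎

**Remark (bounded recourse does not help).** Suppose that the algorithm may bring back up to r lost items, as in the recourse model of [3], and is not told when the input ends.

Properties (A) and (B) still limit the number of large items held after round m to 1 − xₘ. Bringing back aᵢ adds at most hᵢTᵢ = wᵢ ≤ 2/(n+1) to the bound in (4). That bound thus becomes 1 + 2r/(n+1), and the ratio remains 2 for every fixed r.

## 3. Small items: proof of Theorem 2

**Upper bound.** If not all items fit, then s(P) > 1 − 1/k. Every item of P is at least as dense as z, so the first inequality in (2) gives OPT ≤ v(P)/s(P). Thus GREEDY is k/(k−1)-competitive.

**Lower bound.** Let C = 3ⁿ and scale the capacity to kC. Begin with k − 1 large items of size C and value 1. Put

$$\sigma_i=\sum_{j<i}3^{j-1}=\frac{3^{i-1}-1}{2}.$$

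In round i, present a large item bᵢ of size C − σᵢ and value 1. Then present a small item aᵢ of size 3^(i−1) and value hᵢ. Every size is at most C, and v_max = 1. Let Iₘ end after round m, and use the weights of Section 2.

We have σ₁ + ⋯ + σᵢ < 3ⁱ/4 < 3^(i−1). So any j large items that have arrived by the end of round i have total size greater than jC − 3^(i−1). It follows that k + 1 large items never fit together, and that k of these items do not fit with aᵢ.

With xᵢ defined as before,

$$\mathrm{gain}(I_m)\le k-x_m+\sum_{i\le m}h_ix_i .$$

As in (4), the weighted gain is at most k.

The k − 1 initial items fit together with bₘ, a₁, …, aₘ₋₁. As in (5), the weighted optimum exceeds k + 1 − 4/(n+1). Letting n → ∞ proves both the multiplicative and the additive lower bound. ∎

The offline packing also fits into k separate knapsacks of capacity C. Hence 1 + 1/k is also a randomized lower bound for maximizing the total value in k identical knapsacks with removal.

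## 4. Paid removal: proof of Theorem 3

Write c = c(β).

### The lower bound c + 1

By (1) and the inequality e^y ≥ 1 + y, every real t satisfies

$$1-(1+\beta)e^{-t}=1-\frac{e^{c-1-t}}{c}\le\frac tc. \tag{6}$$

We combine the sizes of Section 2 with geometrically growing values, as in the single-item lower bound of [1]. Fix η > 0 and put

$$T_i=e^{-(i-1)\eta}\ \ (1\le i\le n),\qquad T_{n+1}=0,\qquad w_i=T_i-T_{i+1},$$

$$v(b_i)=\frac1{T_i},\qquad v(a_i)=\frac{\eta}{c\,T_i}.$$

Fix a deterministic algorithm and consider its run on Iₙ. Removing items after the input ends cannot help. So its gain on Iₘ is at most the value held after round m, minus the costs paid up to that point. We split the weighted sum of these quantities into the contributions of individual items.

- If aᵢ is packed, it contributes at most Tᵢv(aᵢ) = η/c. We charge this to round i. By (B), no large item is held at the end of that round.

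- Suppose bᵢ is held at the ends of rounds i, …, i+ℓ−1, where ℓ ≥ 1, and is removed in round i+ℓ ≤ n. By (6), it contributes
$$\frac{T_i-T_{i+\ell}-\beta T_{i+\ell}}{T_i}=1-(1+\beta)e^{-\ell\eta}\le\frac{\ell\eta}{c}.$$
We charge η/c to each of the rounds i, …, i+ℓ−1.

- At most one large item is held at the end of round n. It contributes 1.

- Every other item contributes at most 0.

By (A) and (B), no round is charged twice. The weighted gain is therefore at most 1 + nη/c.

By (C), the weighted optimum is at least

$$\sum_{m}\frac{w_m}{T_m}+\sum_{i<n}T_{i+1}v(a_i)\ \ge\ n(1-e^{-\eta})+(n-1)e^{-\eta}\frac{\eta}{c}.$$

Letting n → ∞ gives a lower bound of c(1 − e^(−η))/η + e^(−η) on the ratio. This tends to c + 1 as η → 0.

### The upper bound 3c

We use the random rounding and filtering of [1], together with a random choice among three packings, in the spirit of [2].

Let r = e^(c−1) = (1+β)c, and draw u uniformly from [0,1). Round each density down to the nearest number of the form r^(u+j) with j ∈ ℤ. The resulting rounded value ṽ of an item satisfies

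$$\mathbb E[\tilde v]=v\int_0^1r^{-t}\,dt=v\,\frac{r-1}{r\ln r}.$$

First consider only the items of size at most 1/2. Simulate fractional greedy on the rounded densities, with ties favoring earlier items. It holds a prefix P and a fraction of at most one further item z. The fraction of each item can only decrease after its arrival.

Let F be the final rounded value of this simulation, and let D be the total rounded value it removes. Removed mass is always replaced by mass at least r times as dense. Hence rD ≤ F + D, and

$$\mathbb E[F-\beta D]\ge\Big(1-\frac\beta{r-1}\Big)\frac{r-1}{r\ln r}\,\mathrm{OPT}_{\le1/2}=\frac{\mathrm{OPT}_{\le 1/2}}{c}.$$

Here OPT_{≤1/2} is the optimum over the items of size at most 1/2.

Next draw θ uniformly from (0,1). Call an item *active* while its fraction is at least θ. We keep the active items in two simulated knapsacks, without moving items between them. At each arrival, first remove the items that have become inactive. If the new item is active, place it as follows.

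- If it belongs to P, put it in a knapsack that does not contain z. It fits because s(P) ≤ 1.
- If it is z, put it in the less loaded knapsack. It fits because that load is at most 1/2.

Finally, mark each item independently with probability ṽ/v. To *follow* a simulated knapsack means to perform its actions on the marked items only. Marking makes expected true values and costs equal to rounded values and costs. So the expected gains from following the two knapsacks sum to E[F − βD].

For items of size greater than 1/2, run the same procedure separately, treating every size as 1. No item is then held fractionally, so one knapsack suffices. Its expected gain is at least OPT_{>1/2}/c.

Since OPT ≤ OPT_{≤1/2} + OPT_{>1/2}, following one of the three knapsacks uniformly at random is 3c-competitive.

### Small β

Let β < 1/81, and now put r = 1 + √β. Toss a fair coin between two algorithms:

- GREEDY, with densities rounded down to integer powers of r;
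- MAX, modified to replace its item only by one at least r times as valuable.

Let G and M be the values of their final packings. Then M ≥ v_max/r, and the second algorithm removes total value at most M/(r−1).

Suppose that not all items fit. Let λ be the rounded density of the first item z outside GREEDY's final prefix P. Applying (2) to the rounded values, and using s(P) + s(z) > 1, we get

$$\max\{\mathrm{OPT}/r,\ \lambda\}\le\tilde v(P)+\tilde v(z)\le r(G+M).$$

For each rounded density, the items that GREEDY ever packs have total size at most 1. Indeed, when the last of them is packed, all the others precede it in the order and so lie in the prefix. Every removed item has rounded density at most λ. GREEDY therefore removes total value at most

$$r\lambda\sum_{j\ge0}r^{-j}\le\frac{r^3(G+M)}{r-1}.$$

If all items fit, this bound on the removed value and the bound OPT ≤ r²(G+M) hold trivially.

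Since r³ + 1 ≤ 9, the two gains sum to at least (1 − 9√β)(G+M). The ratio is thus at most

$$\frac{2(1+\sqrt\beta)^2}{1-9\sqrt\beta}=2+O(\sqrt\beta).$$

The lower bound is c + 1 = 2 + √(2β) + O(β), which completes the proof. ∎

## 5. Randomization with reservation: proof of Theorem 4

**Upper bound.** The algorithm of [4] uses neither reservation nor removal. With probability 1/2, it packs items until the first one that does not fit. Otherwise, it simulates that process and packs only the first item that does not fit.

If all items fit, the first strategy is optimal. If not, the two gains sum to more than 1. So the algorithm is 2-competitive when v = s.

**Lower bound.** We use the type of input from the deterministic lower bound of 2 in [5], with a uniformly random stopping point. Let μ = min{α, β} > 0 and 0 < ε < 1/2. For m = 1, …, N, let Jₘ be the proportional input

$$\tfrac12+\varepsilon,\quad \tfrac12+\tfrac\varepsilon2,\quad\dots,\quad\tfrac12+\tfrac\varepsilon m,\quad\tfrac12-\tfrac\varepsilon m .$$

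The last two items are the only pair that fits, and OPT(Jₘ) = 1.

Fix a deterministic algorithm. Let m₁ < m₂ < ⋯ be the indices m for which it does not reject the item 1/2 + ε/m on arrival. For every other m, its gain on Jₘ is at most 1/2 + ε.

Now let m = mⱼ. On Jₘ, the algorithm has packed or reserved j items larger than 1/2. At least j − 1 of them are missing from the final packing, and each of those was reserved or removed. The gain is therefore at most 1 − (j−1)μ/2. This is at most 1/2 once j ≥ 1 + 1/μ.

Hence the average gain over J₁, …, J_N is at most

$$\frac12+\varepsilon+\frac{1+1/\mu}{N}.$$

This can be made arbitrarily close to 1/2, which proves the first claim.

For general values, give each item the value L times its size. After dividing all gains by L, we obtain the proportional problem with cost factors (α, β) or (α/L, β/L), depending on the cost model. Both pairs are positive. So for every L and every algorithm, there is an input with optimum L and expected gain at most (1/2 + 2ε)L. Taking L large overcomes any additive constant. ∎

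## 6. The deterministic competitive range: proof of Theorem 5

### The algorithm

First suppose that α(1+β) < 1. Put

$$\delta=\frac{1-\alpha-\alpha\beta}{2+\beta}>0,\qquad K=2+\frac{4(\alpha+\beta)}{\delta}.$$

The algorithm maintains two sets, an *incumbent* X and a *challenger* Y. One of them is in the knapsack and the other is in the reserve. Their roles can switch, but no item changes location before the input ends. As a result, no item incurs both kinds of cost.

To *abandon* a set means to remove it if it is packed, and to stop using it if it is reserved. Write V = v(X). Initially both sets are empty. An arriving item (s,v) is handled by the first rule that applies.

1. If v ≥ K²V, abandon X and Y. Pack the item and make it the new incumbent. Start an empty challenger in the reserve.
2. If s ≤ 1/2 and v/s ≥ 2KV, add the item to Y, packing or reserving it according to the location of Y. If now v(Y) ≥ KV, abandon X and make Y the incumbent. In that case, start an empty challenger in the location that X occupied.
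3. Otherwise, reject the item.

At the end, the algorithm either keeps the packed set or replaces it by the reserved set, whichever gives the larger gain.

**Feasibility.** The first item triggers Rule 1, so V > 0 from then on. Between arrivals, v(Y) < KV, and every item of Y has density at least 2KV. Thus s(Y) < 1/2, and Y remains feasible when Rule 2 adds an item.

**Abandoned items.** Suppose the incumbent's value changes from V to V′. Then V′ ≥ KV. Under Rule 1, the abandoned value is at most (1+K)V ≤ 2V′/K. Under Rule 2, it is V ≤ V′/K.

From now on, let V be the final value of the incumbent. Summing a geometric series shows that the total abandoned value is at most 2V/(K−1) ≤ 2V. The total cost of the abandoned items is at most

$$(\alpha+\beta)\frac{2V}{K-1}\le\frac{\delta V}{2}.$$

**Gain.** Let p and q be the values of the packed set and the reserved set when the input ends. Apart from the cost of abandoned items, the two ways to finish yield p − αq and (1−α)q − βp. The larger of these is at least the convex combination

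$$\frac{1-\alpha+\beta}{2+\beta}\,(p-\alpha q)+\frac{1+\alpha}{2+\beta}\,\big((1-\alpha)q-\beta p\big)=\delta(p+q)\ge\delta V .$$

So the gain is at least δV/2.

**The optimum.** The items that were not rejected have total value at most V + KV + 2V. Rejected items of size at most 1/2 have density below 2KV, so they contribute at most 2KV to any packing. A packing contains at most one item larger than 1/2, and every rejected item has value below K²V.

Hence OPT ≤ (K² + 3K + 3)V, and the ratio is at most 2(K² + 3K + 3)/δ.

**The case α < 1/2.** This case is known from [6]. It also follows from the same argument with both sets kept in the reserve and δ = 1/2 − α, because max{p,q} − α(p+q) ≥ δ(p+q).

### The impossibility

Suppose that α ≥ 1/2 and α(1+β) ≥ 1. We may assume α ≤ 1, since lowering α to 1 preserves both conditions and can only increase gains.

As in [12], present one large item of size 1 and value 1. Then present up to N² small items, each of size 1/N² and value 1/N.

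Fix a deterministic algorithm and consider its state after t small items. Imagine that the input ends at this point.

- Let Bₜ be the best gain attainable with the large item in the final packing. Put Bₜ = −∞ if that item is lost.
- Let Sₜ be the best gain attainable without the large item in the final packing.

**Claim.** min{Bₜ, Sₜ} ≤ 0 for every t.

*Proof.* Let p be the value of the small items now in the knapsack, and let q be the value of those now in the reserve. The claim is immediate if the large item is lost.

If the large item is in the knapsack, then p = 0. We have Bₜ ≤ 1 − αq and Sₜ ≤ (1−α)q − β. Therefore

$$(1-\alpha)B_t+\alpha S_t\le1-\alpha-\alpha\beta\le0 .$$

If the large item is in the reserve, we have Bₜ ≤ 1 − α − βp − αq and Sₜ ≤ p + (1−α)q − α. Therefore

$$\alpha B_t+(1-\alpha)S_t\le(1-\alpha-\alpha\beta)\,p+(1-2\alpha)\,q\le0 .$$

In both cases a convex combination of Bₜ and Sₜ is nonpositive. ∎

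Clearly S₀ ≤ 0. Also Sₜ ≤ Sₜ₋₁ + 1/N. To see this, take the algorithm's actions in step t, followed by a finish that attains Sₜ, and delete all actions on the t-th small item. What remains is a legal way to finish after step t − 1, and its gain is smaller by at most 1/N.

If some Sₜ is positive, stop the input at the first such t. Then Sₜ ≤ 1/N, and Bₜ ≤ 0 by the claim. So the gain is at most 1/N, while OPT ≥ 1.

Otherwise, present all N² small items. The gain is then at most 1, while OPT ≥ N.

In both cases OPT ≥ N·gain. Since N is arbitrary, no deterministic algorithm is competitive. ∎

## 7. What remains open

The bounds of Theorem 2 do not match exactly, and neither do those of Theorem 3 for fixed β > 0. Our main construction needs values that differ from sizes, so it does not settle the proportional problem with free removal. The randomized ratio of that problem remains between about 1.27 [8] and 10/7 [10].
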